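\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ex}[defi]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\om}{\omega}
\newcommand{\MT}{\mathcal{M}}
\newcommand{\LT}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MOPE}{\mathrm{MOPE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Positivity of multiple orthogonal polynomial ensembles of derivative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

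\begin{abstract}
Wolfs showed that multiple orthogonal polynomial ensembles of multiplicative or additive derivative type belong to two explicit families, and asked for which parameters the members of these families are probability densities. For any number $r$ of weights, we determine exactly when this holds for every number of particles. Such a classification was known for $r=1$. In the multiplicative setting, the answer is a non-degeneracy condition and at most $r$ inequalities between integer parts of the parameters, and an explicit finite number of particles already forces it. In the additive setting, exactly three families remain. The main tool is a positivity criterion for a fixed number of particles. It also extends Gindikin's theorem on Wishart matrices to any number of scales.
\end{abstract}

\section{Introduction}

Polynomial ensembles of derivative type were introduced by Kieburg and K\"osters \cite{KK} and by Kuijlaars and Rom\'an \cite{KR}. They are stable under products, respectively sums, of random matrices, and their kernels are double contour integrals, see \cite{CZ} for a recent account. Multiple orthogonal polynomial ensembles \cite{Ku} come with a Riemann--Hilbert problem. This paper is about the ensembles that have both structures.

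Let $w_1,\dots,w_r$ be real functions on $\R_{>0}$ (the \emph{multiplicative setting}) or on $\R$ (the \emph{additive setting}). Throughout, we assume that $x^kw_j$ is integrable for all $k\geq0$. In the additive setting we also assume, as in \cite{W}, that the Laplace transforms of the $w_j$ converge absolutely on a common open interval. We put
$$v_{rk+j}(x)=x^kw_j(x)\quad(k\geq0,\ 1\leq j\leq r),\qquad V_n=\spn\{v_1,\dots,v_n\}.$$
The step-line multi-index of size $n\geq 0$ has entries $n_j=\#\{k\geq0: rk+j\leq n\}$. We write $\Delta(x)=\prod_{j<k}(x_k-x_j)$.

\begin{defi}
We say that the multiple orthogonal polynomial ensemble $\MOPE[n]$ \emph{exists} if a real multiple of $\Delta(x)\det[v_j(x_k)]_{j,k=1}^n$ is a probability density.
\end{defi}

\begin{defi}
Let $D=-x\frac{d}{dx}$ in the multiplicative setting and $D=\frac{d}{dx}$ in the additive setting, acting on distributions. The space $V_n$, and $\MOPE[n]$ if it exists, is \emph{of derivative type} with respect to $\om_n$ if
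$$V_n=\spn\{\om_n,D\om_n,\dots,D^{n-1}\om_n\}.$$
\end{defi}

Suppose that $\MOPE[n]$ exists and is of derivative type for all $n\leq N$, where $N>r$. Wolfs \cite[Thm.~2.3 \& 2.6]{W} proved that the Mellin transform of $\om_n$ is then a quotient of products of gamma functions, respectively that its Laplace transform has a rational logarithmic derivative. These theorems do not say which parameters actually occur. This is posed in \cite[\S2]{W} as the problem whose solution would strengthen them. It is solved there for $r=1$, for weights that give an ensemble for every $n$: one finds the Jacobi, Laguerre and Gaussian unitary ensembles. The difficulty is that existence amounts to $\om_n$ being a P\'olya frequency function of order $n$, see \cite{FKK}, and this class has no known parametrization.

For $r\geq2$, the sufficient conditions that we know of are of two kinds. The first kind treats the beta or gamma factors of $\om_n$ one at a time, see \cite{KZ}, \cite[Prop.~2.3]{W0} and \cite[\S4]{W}. It requires the exponent of each such factor to lie in the Wallach set
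$$\W_n=\{0,1,\dots,n-1\}\cup(n-1,\infty),$$
and for a single factor this cannot be relaxed \cite{Gi,Kh}. For fixed weights the exponents only grow like $n/r$, so this method reaches all $n$ only when they are integers. The second kind identifies particular pairs of weights as Nikishin systems \cite{CVA,LL1,LL2}. The necessary conditions in \cite[\S4]{W} come from integrability. A different positivity property of the hypergeometric weights, which concerns the recurrence matrix, is studied in \cite{Li,Ma1,Ma2}.

\section{Main results}

We write $\MT f(s)=\int_0^\infty f(x)x^{s-1}dx$ and $\LT f(s)=\int_\R f(x)e^{-sx}dx$. In the multiplicative setting, the transforms found in \cite{W} are
\begin{equation}\label{FM}
F_n(s)=c^s\,\frac{\prod_{i=1}^p\Gamma(s+a_i)}{\prod_{j\in J}\Gamma(s+b_j+n_j)},\qquad n\geq0,
\end{equation}
with $c>0$, $p\leq r$, $J\subset\{1,\dots,r\}$, $a_i\in\C$ and $b_j\in\R$. We view them as meromorphic functions on $\C$, and write $x_+=\max\{x,0\}$.

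\begin{thm}\label{MAIN_M}
In the multiplicative setting, the following are equivalent:
\begin{itemize}
\item[$i)$] $\MOPE[n]$ exists and is of derivative type for all $n\geq1$;
\item[$ii)$] every $V_n$ is of derivative type with $\MT\om_n=F_n$ as in \eqref{FM}, where
\begin{itemize}
\item[(M1)] $p=r$, all $a_i$ are real, $a_i>-1$, and $a_i-b_j\notin\Z_{\geq1}$ for all $i$ and all $j\in J$;
\item[(M2)] for every $j\in J$ with $F_{j-1}(-b_j)=0$,
\begin{equation}\label{STAR}
\sum_{i=1}^r\big(\lfloor b_j-a_i\rfloor+1\big)\ \geq\ j-1+\sum_{l\in J}\big(\lfloor b_j-b_l\rfloor+1_{l>j}\big)_+ .
\end{equation}
\end{itemize}
\end{itemize}
Every choice of parameters satisfying (M1) and (M2) is realized by a system of weights.
\end{thm}

If no $b_j-a_i$ is an integer, then (M2) reduces to
$$\sum_{i=1}^r\lceil b_j-a_i\rceil\geq j-1,\qquad j\in J,$$
see Section \ref{EX_M}. The conditions are also exact under the finite hypothesis of \cite[Thm.~2.3]{W}, once the number of particles exceeds an explicit bound.

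\begin{thm}\label{MAIN_FIN}
In the multiplicative setting, let $N>r$ and suppose that $\MOPE[n]$ exists and is of derivative type for all $n\leq N$. Then, as in \cite{W}, the $\MT\om_n$ with $n\leq N$ have the form \eqref{FM} up to normalization. Let $L$ be the diameter of the set $\{\operatorname{Re}a_i\}_{i\leq p}\cup\{b_j\}_{j\in J}$. If $N>r(L+2)$, then $ii)$ of Theorem \ref{MAIN_M} holds.
\end{thm}

In the additive setting, the family in \cite[Thm.~2.6]{W} allows branch points and essential singularities at several places. Positivity leaves at most one of these in the finite plane.

\begin{thm}\label{MAIN_A}
In the additive setting, the following are equivalent:
\begin{itemize}
\item[$i)$] $\MOPE[n]$ exists and is of derivative type for all $n\geq1$;
\item[$ii)$] every $V_n$ is of derivative type and, near $s=0$,
\begin{equation}\label{FA}
\LT\om_n(s)=\frac{e^{\delta s}\,G(s)}{\prod_{j=1}^r(1+c_js)^{a_j+n_j}},
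\end{equation}
where $\delta,a_j,c_j\in\R$, $\sum_ja_j>-1$, and one of the following holds.
\begin{itemize}
\item[(A1)] The $c_j$ are distinct, all $a_j\in\Z_{\geq0}$, and $G(s)=e^{\gamma s^2}$. Here $\gamma>0$ if some $c_j$ is zero, and $\gamma=0$ otherwise.
\item[(A2)] The $c_j$ are distinct, non-zero and of one sign, and $G=1$. If $c_k$ has the smallest modulus, then $a_k\notin\Z$, while $a_j\in\Z_{\geq0}$ for $j\neq k$.
\item[(A3)] The $c_j$ are non-zero and of one sign. The value $c_*$ of smallest modulus occurs exactly twice and all other values once. Moreover, $a_j\in\Z_{\geq0}$ whenever $c_j\neq c_*$, and $G(s)=e^{\kappa/(1+c_*s)}$ with $\kappa>0$.
\end{itemize}
\end{itemize}
Every such choice of parameters is realized by a system of weights.
\end{thm}

Both classifications rest on results for a fixed $n$, which we state using the following notion.

\begin{defi}\label{NPOS}
A real-analytic function $F\not\equiv0$ on an open interval $\Sigma$ is \emph{$n$-positive} if there are a sign and a positive measure $\mu$ on the $n\times n$ Hermitian matrices such that
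$$\int e^{-\tr(SX)}d\mu(X)=\pm\det F(S)$$
for all Hermitian $S$ with spectrum in $\Sigma$.
\end{defi}

By Proposition \ref{DET} below, an $n$-point ensemble of derivative type exists exactly when the transform of $\om_n$ is $n$-positive.

\begin{thm}\label{CRIT}
Let $\varphi:\R\to[0,\infty)$ be right-continuous, zero on $(-\infty,\beta)$, and such that $\int\varphi(t)(1+|t|)^{-3}dt<\infty$. Let $F>0$ satisfy
\begin{equation}\label{PHI}
(\log F)''(s)=2\int_\beta^\infty\frac{\varphi(t)}{(s+t)^3}\,dt,\qquad s>-\beta.
\end{equation}
If $\min\{\varphi,n-1\}$ is non-decreasing and integer-valued, then $F$ is $n$-positive on $(-\beta,\infty)$.
\end{thm}

A factor $(s+b)^{-\alpha}$ of $F$ contributes $\alpha1_{[b,\infty)}$ to $\varphi$. Since $(\log\Gamma)''(s)=\sum_{k\geq0}(s+k)^{-2}$, a function \eqref{FM} with real parameters corresponds to
\begin{equation}\label{PHIN}
\varphi_n(t)=\#\{\text{poles of }F_n\text{ in }[-t,\infty)\}-\#\{\text{zeros of }F_n\text{ in }[-t,\infty)\}.
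\end{equation}
Poles and zeros are always counted with multiplicity. The gain over the factor-by-factor method is that all factors help together to reach the level $n-1$, and that $\varphi$ is unrestricted above this level. For convolutions of gamma densities the criterion is sharp for every $n$.

\begin{thm}\label{GIND}
Let $\gamma\geq0$, let $c_1,\dots,c_k$ be distinct non-zero reals and let $\alpha_1,\dots,\alpha_k>0$. Then $e^{\gamma s^2}\prod_{i=1}^k(1+c_is)^{-\alpha_i}$ is $n$-positive near $0$ if and only if
$$\sum_{i\,:\,c_i/c_j\geq1}\alpha_i\in\W_n\qquad\text{for all }j\in\{1,\dots,k\}.$$
\end{thm}

For $k=1$ and $\gamma=0$ this is Gindikin's theorem \cite{Gi} for complex Hermitian matrices. The sufficient condition in \cite[Cor.~4.6]{W} is that every $\alpha_i>n-1$.

We do not describe the positivity region of the full families of \cite{W} for one given $n$. For that question we only have Theorems \ref{CRIT} and \ref{GIND} and the necessary condition in Corollary \ref{MERO}.

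\section{Preliminaries}

\subsection{Laplace and Mellin transform}

For an open interval $\Sigma$, let $L^1_\Sigma$ be the space of real functions $f$ on $\R$ such that $f(x)e^{-sx}$ is integrable for all $s\in\Sigma$. For $f,g\in L^1_\Sigma$, we have $g=f^{(k)}$ as distributions if and only if $\LT g=s^k\LT f$. The substitution $x=e^{-u}$ turns $\MT$ into $\LT$ and $-x\frac d{dx}$ into $\frac d{du}$, so the results of this section apply to both settings.

Let $\T$ be the transform that belongs to the setting, and let $\Pi_k$ be the space of real polynomials of degree at most $k$. Then $V_n$ is of derivative type with respect to $\om_n$ if and only if
\begin{equation}\label{ALG}
\T V_n=\Pi_{n-1}\cdot\T\om_n .
\end{equation}
This is the algebraic description of \cite[\S6.1]{W}. We will also need a standard inversion result.

\begin{lem}\label{INV}
Let $G$ be analytic on $\Sigma+i\R$ and real on $\Sigma$. Suppose that $G(s)=O(|s|^{-\eta})$ and $G'(s)=O(|s|^{-\eta-1})$ at infinity on closed substrips, for some $\eta>0$. Then $G=\LT g$ for some $g\in L^1_\Sigma$.
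\end{lem}
\begin{proof}
We may take $\eta<1$. For $x\neq0$ and $\sigma\in\Sigma$, let $g(x)=\frac1{2\pi i}\int_{\sigma+i\R}G(s)e^{sx}ds$. Integrating by parts where $|\operatorname{Im}s|>1+1/|x|$ shows that the truncated integrals converge and are bounded by $C_\sigma e^{\sigma x}(1+|x|^{\eta-1})$. By Cauchy's theorem, $g$ does not depend on $\sigma$. Hence $g\in L^1_\Sigma$, and Fourier inversion gives $\LT g=G$.
\end{proof}

\subsection{Properties of \texorpdfstring{$n$}{n}-positive functions}

The following facts follow from Definition \ref{NPOS}.
\begin{itemize}
\item[(P1)] The class of $n$-positive functions is closed under products, non-zero multiples and invertible affine changes of $s$. It is closed under pointwise limits that are real-analytic and not identically zero, by the continuity theorem for Laplace transforms.
\item[(P2)] The functions $e^{\gamma s^2+\delta s}$ with $\gamma\geq0$ are $n$-positive on $\R$, and $1/(s+b)$ is $n$-positive on $(-b,\infty)$. For the first, take a Gaussian measure. For the second, use $\det(S+b)^{-1}=\pi^{-n}\int_{\C^n}e^{-u^*(S+b)u}du$.
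\item[(P3)] An $n$-positive $F$ has no zeros on $\Sigma$, and $|F|$ is the Laplace transform of a positive measure on $\R$ (take $S=\diag(s,s_0,\dots,s_0)$). Hence $\log|F|$ is convex, and $F$ cannot tend to $0$ at a finite endpoint of $\Sigma$.
\end{itemize}

The next statement is the familiar link between derivative type and the spherical transform, cf.\ \cite{KR,FKK}.

\begin{prop}\label{DET}
Let $f\neq0$ and $f,f',\dots,f^{(n-1)}\in L^1_\Sigma$. Then $\det[f^{(j-1)}(x_k)]_{j,k=1}^n$ is not a.e.\ zero. It has a.e.\ one sign on $x_1<\dots<x_n$ if and only if $\LT f$ is $n$-positive on $\Sigma$.
\end{prop}
\begin{proof}
Let $\mu_f$ be the image of $\Delta(x)\det[f^{(j-1)}(x_k)]\,dx\,dU$ under $(x,U)\mapsto U\diag(x)U^*$, where $dU$ is Haar measure on $U(n)$. Let $S$ have distinct eigenvalues $s_k\in\Sigma$. The Harish-Chandra--Itzykson--Zuber formula states that
$$\int e^{-\tr(SU\diag(x)U^*)}dU=C_n\frac{\det[e^{-s_jx_k}]}{\Delta(s)\Delta(x)},\qquad C_n\neq0.$$
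Together with Andr\'eief's identity, it gives the absolutely convergent integral
$$\int e^{-\tr(SX)}d\mu_f(X)=C_n\,n!\,\frac{\det[s_k^{j-1}\LT f(s_k)]}{\Delta(s)}=C_n\,n!\,\det\LT f(S).$$
This extends to multiple eigenvalues by convexity of the domain of convergence and continuity. In particular $\mu_f\neq0$. By uniqueness of Laplace transforms, $\LT f$ is $n$-positive if and only if $\mu_f$ has one sign.
\end{proof}

All our obstructions start from the next lemma. Part $ii)$ and Corollary \ref{MERO} are continuous relatives of the conditions on poles and zeros of rational generating functions in \cite[\S5]{GS}.

\begin{lem}\label{RED}
Let $F$ be $n$-positive on $\Sigma$.
\begin{itemize}
\item[$i)$] If $F$ extends real-analytically to an open interval $\Sigma'\supset\Sigma$, then it is $n$-positive on $\Sigma'$.
\item[$ii)$] If $n\geq2$ and $|F|\to\infty$ at a finite endpoint $-b$ of $\Sigma$, then $(s+b)F(s)$ is $(n-1)$-positive on $\Sigma$.
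\end{itemize}
\end{lem}
\begin{proof}
Assume $F>0$ and write $F=\LT\nu$ by (P3). For $\varepsilon>0$, let $f$ be the convolution of $\nu$ with a Gaussian such that $\LT f=e^{\varepsilon s^2}F$. By (P1), it suffices to prove both claims for $\LT f$.

$i)$ By Landau's theorem, the Laplace transform of a positive measure is singular at every finite endpoint of its interval of convergence \cite[Ch.~II]{Wi}. Hence $\LT\nu$ converges on $\Sigma'$, and all derivatives of $f$ lie in $L^1_{\Sigma'}$. Now apply Proposition \ref{DET}, first on $\Sigma$ and then on $\Sigma'$.

$ii)$ After a reflection, $-b$ is the left endpoint. Fix $x_1<\dots<x_{n-1}<M$. Multiply $\det[f^{(j-1)}(x_k)]$ by $e^{-sx_n}/\LT f(s)$ and integrate over $x_n>M$. The $j$-th entry of the last column becomes
$$s^{j-1}-\frac1{\LT f(s)}\int_{-\infty}^Mf^{(j-1)}(x)e^{-sx}dx .$$
As $s\downarrow-b$, the integral stays bounded, so this entry tends to $(-b)^{j-1}$. In the limit, add $b$ times row $j-1$ to row $j$, for $j=n,\dots,2$. It follows that $\det[(f'+bf)^{(j-1)}(x_k)]_{j,k=1}^{n-1}$ has one sign. Proposition \ref{DET} finishes the proof.
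\end{proof}

\begin{cor}\label{MERO}
Let $F$ be meromorphic on $\C$ and $n$-positive on some half-line $(\sigma,\infty)$. If $F$ has fewer than $n$ poles in $[-t,\infty)$, then it has no zeros in $[-t,\infty)$ and no non-real poles in $\operatorname{Re}s\geq-t$.
\end{cor}
\begin{proof}
Remove the poles in $[-t,\infty)$ from right to left, using both parts of Lemma \ref{RED}. The result is $m$-positive on $(-t-\varepsilon,\infty)$ for some $m\geq1$ and $\varepsilon>0$. By (P3), it has no zeros there and it is analytic for $\operatorname{Re}s>-t-\varepsilon$.
\end{proof}

\section{Examples}

\subsection{Multiplicative setting}\label{EX_M}

For $m=rk+j$ with $k\geq0$ and $1\leq j\leq r$, put
\begin{equation}\label{ZM}
z_m=b_j+k\ \text{ if }j\in J,\qquad z_m=+\infty\ \text{ if }j\notin J.
\end{equation}
In \eqref{FM} we then have $F_m=F_{m-1}/(s+z_m)$, respectively $F_m=F_{m-1}$.

\begin{prop}
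Assume (M1). Then (M2) holds if
\begin{equation}\label{SIMPLE}
\sum_{i=1}^r\big(\lfloor b_j-a_i\rfloor+1\big)\geq j-1\qquad\text{for all }j\in J.
\end{equation}
If no $b_j-a_i$ is an integer, then (M2) and \eqref{SIMPLE} are equivalent.
\end{prop}
\begin{proof}
The last sum in \eqref{STAR} counts the $m>j$ with $z_m\leq b_j$. Let $M=rk+l$ be the largest index with $z_M\leq b_j$. The right side of \eqref{STAR} is then at most $M-1$. Since $b_j\geq b_l+k$, the left side is at least $rk+l-1=M-1$ by \eqref{SIMPLE}. If no $b_j-a_i$ is an integer, then $F_{j-1}(-b_j)=0$ for all $j\in J$, and \eqref{STAR} implies \eqref{SIMPLE}.
\end{proof}

\begin{ex}
If all $a_i>-1$ and $\min_jb_j\geq\max_ia_i$, then $\MOPE[n]$ exists for all $n$, whatever $r$ and $J$ are. No integrality is needed. For $r=2$, conditions of this shape give the Nikishin systems of \cite{LL1,LL2}.
\end{ex}

\begin{ex}
It is not enough that $b_j>a_j$ for each $j$. Take $r=2$, $J=\{1,2\}$, $a=(0,5)$, $b=(\frac12,\frac{11}2)$ and $\MT w_j=F_j$. Both weights are Mellin convolutions of beta densities, and all $V_n$ are of derivative type by Lemma \ref{FLAG}. The rightmost zero of $F_n$ is $-n_1-\frac12$, and $\varphi_n\geq n_1$ on $[n_1+\frac12,\infty)$. So Theorem \ref{CRIT} applies for $n\leq3$. For $n\geq4$, only $n_1+1+(n_1-4)_+<n$ poles lie to the right of this zero. By Corollary \ref{MERO}, $\MOPE[n]$ therefore exists exactly for $n\leq3$. In particular, $N>r$ alone does not suffice in Theorem \ref{MAIN_FIN}.
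\end{ex}

\subsection{Additive setting}

Family (A1) describes the eigenvalues of $H+\sum_jc_jY_jY_j^*-\delta I$. Here the $Y_j$ are $n\times(a_j+n_j)$ Ginibre matrices, $H$ is a multiple of a GUE matrix, and all are independent. For $r=2$, family (A2) consists of Kummer function weights and (A3) of the $I$-Bessel weights of \cite{CVA}. The higher Airy and Bessel factors $\mathrm{Ai}_d$ with $d\geq1$ and $\mathrm{Be}_d$ with $d\geq2$ from \cite[\S4.2]{W} never occur in a system that gives ensembles for all $n$.

\begin{ex}
The order of the scales matters in Theorem \ref{GIND}. Let $n\geq2$, $0<c_i<1$ and $\alpha_i>0$. Then $(1+s)^{-(n-1)}\prod_i(1+c_is)^{-\alpha_i}$ is $n$-positive however small the $\alpha_i$ are. On the other hand, $(1+s)^{-1/2}\prod_i(1+c_is)^{-\alpha_i}$ is not $n$-positive however large they are.
\end{ex}

\section{Zeros of the type II polynomials}

Positivity constrains the zeros of the polynomials that are studied through finite free convolutions in \cite[\S5]{W}. In the multiplicative setting this gives an application. In the additive setting it gives an obstruction that we need for Theorem \ref{MAIN_A}. The underlying argument is classical.

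\begin{lem}\label{ZEROS}
Let $u_1,\dots,u_n$ be linearly independent real-analytic functions on an open interval $I$, with finite moments. Suppose that $\det[u_j(x_k)]$ has one sign on $x_1<\dots<x_n$. If a real polynomial $P$ of degree $n$ satisfies $\int_IPu_j=0$ for all $j$, then $P$ has $n$ simple zeros in $I$.
\end{lem}
\begin{proof}
Otherwise, $I$ splits into $n$ non-degenerate intervals $I_1,\dots,I_n$ on each of which $P$ has one sign. By analyticity, $\det[u_j(x_k)]\neq0$ a.e., so
$$\det\Big[\int_{I_k}Pu_j\Big]=\int_{I_1\times\dots\times I_n}\det[u_j(x_k)]\prod_kP(x_k)\,dx\neq0.$$
This is impossible, because the columns of the matrix on the left add up to zero.
\end{proof}

\subsection{Multiplicative setting}

\begin{cor}
Assume (M1) and (M2). For every $n$, the polynomial
$${}_{|J|+1}F_r\big(-n,(b_j+n_j+1)_{j\in J};\,a_1+1,\dots,a_r+1;\,x\big)$$
has $n$ simple positive zeros. They lie in $(0,1)$ if $|J|=r$.
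\end{cor}
\begin{proof}
Take $c=1$. The polynomial is a multiple of $\sum_k(-1)^k\binom nkx^k/F_n(k+1)$. It is orthogonal to $V_n$ by \eqref{ALG}, since $n$-th differences annihilate $\Pi_{n-1}$. By \eqref{FM},
$$\prod_{j\in J}(D+b_j+n_j)[x\om_n]=\prod_{i=1}^r(D+a_i)\,\om_n.$$
So $\om_n$ is real-analytic on $\R_{>0}$, except at $1$ when $|J|=r$. In that case $\om_n$ vanishes beyond $1$, because $\om_n\geq0$ by (P3) and $F_n(s)$ grows at most polynomially as $s\to+\infty$. Now apply Theorem \ref{MAIN_M} and Lemma \ref{ZEROS}.
\end{proof}

Sufficient conditions for such zero locations were obtained earlier from branched continued fractions \cite{Li} and from finite free convolutions \cite{MMP}.

\subsection{Additive setting}

\begin{prop}\label{ESS}
Let $\alpha>-1$, and let $Q$ be a real polynomial of degree $d\geq2$ with leading coefficient $q>0$. Then $s^{-N-\alpha}e^{Q(1/s)}$ is $N$-positive on $(0,\infty)$ for only finitely many $N$.
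\end{prop}

The limit in the proof is an instance of the convergence of finite free cumulants to free cumulants \cite{AP}. We derive it directly.

\begin{proof}
Suppose not, and let $N\to\infty$ through values for which the function is $N$-positive. Fix $\tau>0$ and define $u=u_N>0$ by $dqu^d=\tau N$. By (P1),
$$H_N(s)=(1+s)^{-N-\alpha}\,e^{Q(u/(1+s))}$$
is $N$-positive on $(-1,\infty)$. Uniformly for $|s|\leq\frac12$,
$$R_N(s):=-\frac1N(\log H_N)'(s)\ \longrightarrow\ R(s):=\frac1{1+s}+\frac\tau{(1+s)^{d+1}}.$$
If $e^{Q(uz)}=\sum_k\lambda_kz^k$, then $H_N=\LT h$ with
$$h(x)=1_{x>0}\,e^{-x}\sum_{k\geq0}\lambda_k\frac{x^{N+\alpha+k-1}}{\Gamma(N+\alpha+k)}.$$
The functions $h,\dots,h^{(N-1)}$ lie in $L^1_{(-1,\infty)}$ and are real-analytic on $(0,\infty)$.

Power series in $\partial=d/dx$ act on polynomials, and $\int ph=[H_N(-\partial)p](0)$ for every polynomial $p$. Therefore $P=H_N(-\partial)^{-1}x^N$ is orthogonal to $h,\dots,h^{(N-1)}$. By Proposition \ref{DET} and Lemma \ref{ZEROS}, its zeros are $Nt_1,\dots,Nt_N$ with all $t_i>0$. Apply $H_N(-\partial)^{-1}$ to the identity $x\partial x^N=Nx^N$. The rule $\Theta(\partial)x=x\Theta(\partial)+\Theta'(\partial)$ gives $(x-NR_N(-\partial))P'=NP$. In terms of $y=-x/N$ and $p(y)=\prod_i(y+t_i)$, this reads
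$$\big(y+R_N(\partial_y/N)\big)p'=Np.$$

Put $g_k=p^{(k)}/(N^kp)=O(y^{-k})$ and $R_N(s)=\sum_kR_{N,k}s^k$. Then
$$yg_1+\sum_{k\geq0}R_{N,k}\,g_{k+1}=1,\qquad g_{k+1}=g_1g_k+\frac1Ng_k',\qquad g_1=\sum_{j\geq0}\frac{(-1)^jm_j}{y^{j+1}},$$
where $m_j=\frac1N\sum_it_i^j$. The coefficient of $y^{-j}$ in the first identity expresses $m_j$ as a fixed polynomial in $m_0,\dots,m_{j-1}$, $R_{N,0},\dots,R_{N,j-1}$ and $1/N$. Hence all moments converge, and the limiting series $g$ satisfies $yg+gR(g)=1$. By the implicit function theorem, it converges for large $y$. So $g(y)=\int d\mu(t)/(y+t)$ for a compactly supported probability measure $\mu$ on $[0,\infty)$. By analytic continuation,
$$K_\tau(g(y))=y\quad\text{for all }y>0,\qquad K_\tau(g)=\frac1{(1+g)^{d+1}}\left(\frac{(1+g)^d}{g}-\tau\right).$$

Since $d\geq2$, the function $(1+g)^d/g$ attains its minimum $\tau_*$ on $(0,\infty)$, and only at $g_*=1/(d-1)$. If $\tau<\tau_*$, then $K_\tau>0$ on $(0,\infty)$, which forces $g(0+)=\infty$. Thus $g$ is a decreasing bijection of $(0,\infty)$, and its inverse $K_\tau$ is decreasing. Letting $\tau\uparrow\tau_*$ shows that $K_{\tau_*}$ is non-increasing. But $K_{\tau_*}$ vanishes at $g_*$ and is positive beyond it, a contradiction.
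\end{proof}

\section{Proof of the main results}

We first prove the two results for fixed $n$. We then rederive the algebraic structure from \cite{W}, keeping track of when the $v_n$ are linearly independent. Finally, we combine the two.

\subsection{The positivity criterion}

The core of Theorem \ref{CRIT} is the rational case. It was suggested by its discrete analogue, which can be read off from the tableau formula for supersymmetric Schur functions in \cite{GG,Mac}. The first step of the proof is a variant of the total positivity of iterated convolutions due to Karlin and Proschan \cite{KP}.

\begin{prop}\label{RAT}
Let $M=N+n-1$, let $\beta_1\leq\dots\leq\beta_M$, and let $\zeta_j\geq\beta_{j+n-1}$ for $1\leq j\leq N$. Then $\prod_{j=1}^N(s+\zeta_j)/\prod_{i=1}^M(s+\beta_i)$ is $n$-positive on $(-\beta_1,\infty)$.
\end{prop}
\begin{proof}
Fix $\varepsilon>0$. For $0\leq k\leq M$, define $e_k$ by
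$$\LT e_k(s)=e^{\varepsilon s^2}\prod_{i=k+1}^M(s+\beta_i)^{-1},\qquad s>-\beta_1.$$
With $\partial=d/dx$, we have
\begin{equation}\label{BIDIAG}
(\partial+\zeta)e_k=(\zeta-\beta_{k+1})e_k+e_{k+1},\qquad k<M.
\end{equation}

We first show that $\det[e_k^{(i-1)}(x_l)]_{i,l=1}^m>0$ for all $m$ and all $x_1>\dots>x_m$. For the Gaussian $e_M$, this determinant equals $\prod_le_M(x_l)\prod_{l<l'}(x_l-x_{l'})/(2\varepsilon)$. Next, $e_{k-1}^{(i-1)}(x)=\int_{-\infty}^xe^{-\beta_k(x-y)}e_k^{(i-1)}(y)dy$. Taking the factors $e^{-\beta_kx_l}$ out and subtracting consecutive columns gives
$$\det[e_{k-1}^{(i-1)}(x_l)]=\int_{x_1>y_1>x_2>\dots>x_m>y_m}e^{-\beta_k\sum_l(x_l-y_l)}\det[e_k^{(i-1)}(y_l)]\,dy.$$
The claim follows by downward induction on $k$.

Fix $x_1>\dots>x_n$ and let $E=[e_k(x_l)]$, a matrix of size $(M+1)\times n$. By \eqref{BIDIAG}, $e_{k+i}$ is a monic polynomial of degree $i$ in $\partial$ applied to $e_k$. So the claim says that all minors of $E$ with consecutive rows are positive. Fekete's lemma \cite[Ch.~2]{Ka} states that all minors of a matrix are positive once those with consecutive rows and columns are. Hence all minors of $E$ are positive.

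Let $f_k=\prod_{j=1}^N(\partial+\zeta_j)e_k$. By \eqref{BIDIAG},
$$(\partial+\zeta_j)(e_0,\dots,e_{n+j-2})^T=B_j\,(e_0,\dots,e_{n+j-1})^T,$$
where $B_j$ is bidiagonal with entries $1$ and $\zeta_j-\beta_i$ for $i\leq n+j-1$. These entries are non-negative, so all minors of $B_j$ are non-negative. By the Cauchy--Binet formula,
$$\det[f_0^{(i-1)}(x_l)]_{i,l=1}^n=\det[f_{i-1}(x_l)]_{i,l=1}^n=\det(B_1\cdots B_NE)\geq0.$$
Thus $\LT f_0$ is $n$-positive by Proposition \ref{DET}. Now let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CRIT}]
Write $\min\{\varphi,n-1\}=\sum_{j=1}^m1_{[\beta_j,\infty)}$ with $m\leq n-1$ and $\beta=:\beta_0\leq\beta_1\leq\dots\leq\beta_m$. Let $\rho=\varphi-\min\{\varphi,n-1\}\geq0$ and fix $s_0>-\beta$. Integrating \eqref{PHI} twice gives
$$F(s)=\frac{Ce^{\delta s}}{\prod_{j=1}^m(s+\beta_j)}\exp\int\left(\frac1{s+t}-\frac1{s_0+t}+\frac{s-s_0}{(s_0+t)^2}\right)\rho(t)\,dt.$$
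If $m<n-1$, then $\rho=0$ and we are done by (P1) and (P2).

Otherwise, $\rho$ is supported in $[\beta_{n-1},\infty)$. The expression in brackets is $(s_0+t)^{-3}$ times a bounded continuous function of $t$. Approximate the finite measure $(s_0+t)^{-3}\rho(t)dt$ weakly by finitely supported measures on $[\beta_{n-1},\infty)$. By (P1) and (P2), it then suffices to treat
$$\prod_{j=1}^{n-1}(s+\beta_j)^{-1}\prod_ie^{\kappa_i/(s+t_i)},\qquad\kappa_i>0,\quad t_i\geq\beta_{n-1}.$$
Since
\begin{equation}\label{EXP}
e^{\kappa/(s+t)}=\lim_{K\to\infty}\left(\frac{s+t+\kappa/K}{s+t}\right)^K,
\end{equation}
it even suffices to treat $\prod_{j<n}(s+\beta_j)^{-1}\prod_{i=1}^N(s+\zeta_i)/(s+t_i)$ with $\zeta_i\geq t_i\geq\beta_{n-1}$. Order the pairs so that $t_1\leq\dots\leq t_N$, and apply Proposition \ref{RAT} with $\beta_{i+n-1}=t_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GIND}]
Let $c_1>\dots>c_l$ be the positive $c_i$, and put $\sigma_j=\alpha_1+\dots+\alpha_j$. The negative $c_i$ are handled in the same way after $s\mapsto-s$.

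If $\sigma_1,\dots,\sigma_l\in\W_n$, then Theorem \ref{CRIT} with $\varphi=\sum_{i\leq l}\alpha_i1_{[1/c_i,\infty)}$ shows that $\prod_{i\leq l}(1+c_is)^{-\alpha_i}$ is $n$-positive. Sufficiency now follows from (P1) and (P2).

Conversely, suppose that the function is $n$-positive and that $j$ is the first index with $\sigma_j\notin\W_n$. Then $\alpha_1,\dots,\alpha_{j-1}$ are integers, $\alpha_j$ is not, and $\lceil\sigma_j\rceil\leq n-1$. Use Lemma \ref{RED} to remove the poles at $-1/c_1,\dots,-1/c_{j-1}$, and then to multiply $\lceil\alpha_j\rceil$ times by $s+1/c_j$. The result is $(n-\lceil\sigma_j\rceil)$-positive and tends to $0$ as $s\downarrow-1/c_j$. This contradicts (P3).
\end{proof}

\subsection{Algebraic description of derivative type}

Multiplication by $x$ acts on transforms as an operator $\X$. We have $\X F(s)=F(s+1)$ in the multiplicative setting and $\X F=-F'$ in the additive setting. In this subsection, functions are considered on a right half-line, respectively a small interval, that avoids the zeros of the polynomials $\ell_n$ below.

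A \emph{chain} is a sequence $(F_n)_{n\geq0}$ of non-zero real-analytic functions with these properties:
\begin{itemize}
\item $F_n=F_{n-1}/\ell_n$, where $\ell_n$ is a real monic polynomial of degree at most one;
\item $\ell_{n+r}(s)=\ell_n(s+1)$ in the multiplicative setting, and $\ell_{n+r}=\ell_n$ in the additive setting;
\item $\X F_1=A_1F_{r+1}$ for some $A_1\in\Pi_r$.
\end{itemize}
It follows that $\X F_n=A_nF_{n+r}$ with $A_n\in\Pi_r$ for all $n\geq0$. In the multiplicative setting, $A_n=A$ does not depend on $n$. In the additive setting, $A_n=-BF_n'/F_n$ with $B=\ell_1\cdots\ell_r$.

Put $U_0=\{0\}$ and $U_n=\Pi_{n-1}F_n$. Then $U_{n-1}\subset U_n$. An element $pF_n$ of $U_n$ lies in $U_{n-1}$ exactly when $p(-z)=0$ if $\ell_n=s+z$, and exactly when $\deg p<n-1$ if $\ell_n=1$.

\begin{lem}\label{FLAG}
\begin{itemize}
\item[$i)$] If $w_1\neq0$ and $V_1,\dots,V_{r+1}$ are of derivative type, then there is a chain with $\T V_n=U_n$ for $n\leq r+1$.
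\item[$ii)$] Let a chain satisfy $\T V_n=U_n$ for $n\leq r$. Then $\T V_n\subset U_n$ for all $n$. Moreover, $\dim V_N=N$, or equivalently $\T V_n=U_n$ for all $n\leq N$, if and only if
\begin{equation}\label{ND}
A_{m-r}(-z)\neq0\ \text{ when }\ell_m=s+z,\qquad\deg A_{m-r}=r\ \text{ when }\ell_m=1
\end{equation}
holds for all $m$ with $r<m\leq N$.
\end{itemize}
\end{lem}
\begin{proof}
$i)$ Let $F_n=\T\om_n$ for $1\leq n\leq r+1$. For $n\geq2$, both $F_{n-1}$ and $s^{n-2}F_{n-1}$ lie in $\Pi_{n-1}F_n$ by \eqref{ALG}. So $F_{n-1}/F_n\in\Pi_1$, and we can normalize the $\om_n$ to make these quotients monic. This defines $\ell_2,\dots,\ell_{r+1}$. The periodicity rule defines the other $\ell_n$, and hence all $F_n$. Finally, $xv_1\in V_{r+1}$ gives $A_1$.

$ii)$ For $p\in\Pi_{n-1}$, the function $\X(pF_n)$ equals
$$p(s+1)A(s)F_{n+r}(s),\qquad\text{respectively}\qquad(pA_n-p'B)F_{n+r}.$$
Hence $\X U_n\subset U_{n+r}$. In the additive setting, $\ell_{n+r}$ divides $B$ and $\deg(p'B)\leq n+r-2$. So in both settings, $\X U_{m-r}\not\subset U_{m-1}$ is equivalent to \eqref{ND}. Since $V_m=V_{m-1}+xV_{m-r}$ for $m>r$, both claims follow by induction.
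\end{proof}

Conversely, a given chain satisfies $\T V_n=U_n$ for $n\leq r$ as soon as there are weights with
\begin{equation}\label{WEIGHTS}
\T w_j=F_j\ \text{ if }\ell_j\neq1,\qquad\T w_j=s^{j-1}F_j\ \text{ if }\ell_j=1.
\end{equation}

\subsection{Characterization}

\subsubsection{Multiplicative setting}

The functions \eqref{FM} form a chain with $A(s)=c\prod_i(s+a_i)$, provided that $A$ is real. In the notation \eqref{ZM}, $\ell_m=s+z_m$ if $z_m$ is finite and $\ell_m=1$ otherwise. Condition (M1) implies \eqref{ND} for all $m>r$.

Assume (M1) for the moment, and recall $\varphi_n$ from \eqref{PHIN}. We record three facts. First,
\begin{equation}\label{STEP}
\varphi_{n+1}(t)=\varphi_n(t)+1_{t\geq z_{n+1}}.
\end{equation}
Second, let $m=rk+j$ with $j\in J$ and $k\geq0$. Since $F_n(s+1)=A(s)F_{n+r}(s)$, and $A$ does not vanish at $-b_j-1,-b_j-2,\dots$, we have
\begin{equation}\label{FREE}
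F_{m-1}(-z_m)=0\iff F_{j-1}(-b_j)=0.
\end{equation}
Third, counting the poles of the numerator and of the denominator of $F_m$ gives
$$\varphi_m(z_m)=\sum_{i=1}^r\big(\lfloor b_j-a_i\rfloor+k+1\big)_+-\sum_{l\in J}\big(\lfloor b_j-b_l\rfloor+1_{l>j}\big)_+ .$$
If $\Lambda_j$ denotes the left side of \eqref{STAR} minus its right side, it follows that
\begin{equation}\label{COUNT}
\varphi_m(z_m)-(m-1)\geq\Lambda_j,\quad\text{with equality if }z_m\geq\max_ia_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MAIN_FIN}]
\emph{Step 1: the form of the transforms.} Lemma \ref{FLAG} gives a chain with $\MT V_n=U_n$ for $n\leq N$, and \eqref{ND} holds for $r<m\leq N$. By Proposition \ref{DET}, $F_n$ is $n$-positive on $(1,\infty)$ for $1\leq n\leq N$. Write $A(s)=c\prod_{i=1}^p(s+a_i)$. Since $F_1$ has one sign, $c>0$.

We use the Bohr--Mollerup argument. Let $\tilde F_1$ be the right side of \eqref{FM} for $n=1$, with $J$ and the $b_j$ read off from $\ell_1,\dots,\ell_r$. It satisfies the same difference equation as $F_1$, so $\psi=\log|F_1/\tilde F_1|$ is $1$-periodic for large $s$. By (P3), $\psi''+(\log\tilde F_1)''\geq0$, and $(\log\tilde F_1)''\to0$ as $s\to+\infty$. Hence $\psi''\geq0$ and $\psi$ is constant. After normalization, the chain is given by \eqref{FM}.

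\emph{Step 2: condition (M1).} From now on $N>r(L+2)$. If $a_i=b_j+k$ with $k\in\Z_{\geq1}$, then $k\leq L$, and \eqref{ND} fails for $m=rk+j\leq N$. If some $j\notin J$, then \eqref{ND} for $m=r+j$ gives $p=r$. If $|J|=r$, then $p<r$ would make $F_1$ unbounded on vertical lines by Stirling's formula. So $p=r$ in all cases.

Let $T=1+\max(\{\operatorname{Re}a_i\}\cup\{b_j\})$. Then
\begin{equation}\label{RANGE}
z_m\leq T\ \Longrightarrow\ m\leq r(L+2)<N.
\end{equation}
So the denominator of $F_N$ has no poles in $\operatorname{Re}s\geq-T$, and each $-a_i$ is a pole of $F_N$. The interval $[-T,\infty)$ contains at most $r(L+2)<N$ poles of $F_N$. By Corollary \ref{MERO}, all $a_i$ are real. Since $\MT\om_N$ is continuous on $[1,\infty)$, all $a_i>-1$. This proves (M1). By Lemma \ref{FLAG}, we now have $\MT V_n=U_n$ for all $n$.

\emph{Step 3: condition (M2).} Call a pair $(n,t)$ \emph{bad} if
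$$n\geq1,\qquad t\leq T,\qquad F_n(-t)=0,\qquad\varphi_n(t)\leq n-2.$$
For a bad pair, $t=z_m$ for some $m>n$. By \eqref{RANGE}, there are finitely many bad pairs, and all have $n<N$. Suppose that there is one. Choose it with $t$ minimal, and then with $n$ maximal.

By \eqref{STEP}, $\varphi_{n+1}(t)\leq n-1$. Since $(n+1,t)$ is not bad, $F_{n+1}$ does not vanish at $-t$. Hence $z_{n+1}=t$, the zero of $F_n$ at $-t$ is simple, and
$$\varphi_n(t-)=\varphi_n(t)+1\leq n-1.$$
If $F_n$ has no zero in $(-t,\infty)$, then it has $\varphi_n(t-)<n$ poles in $[-t,\infty)$, which contradicts Corollary \ref{MERO}. Otherwise, let $t'<t$ be the largest number with $F_n(-t')=0$. Then $F_{n+1}=F_n/(s+t)$ also vanishes at $-t'$, and
$$\varphi_{n+1}(t')=\varphi_n(t')\leq\varphi_n(t-)\leq n-1.$$
So $(n+1,t')$ is bad, which contradicts the minimality of $t$. Therefore there are no bad pairs.

Now let $j\in J$ with $F_{j-1}(-b_j)=0$. Choose $k\geq1$ with $b_j+k\in(T-1,T]$, and put $m=rk+j$. By \eqref{FREE}, $F_{m-1}(-z_m)=0$. Since $(m-1,z_m)$ is not bad, $\varphi_m(z_m)=\varphi_{m-1}(z_m)+1\geq m-1$. Equality holds in \eqref{COUNT}, so $\Lambda_j\geq0$.
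\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN_M}]
The implication $i)\Rightarrow ii)$ is Theorem \ref{MAIN_FIN} with $N$ large. Note that the parameters depend only on $V_1,\dots,V_{r+1}$.

Assume (M1) and (M2), and let $n\geq1$ and $F_n(-t)=0$. Let $m>n$ be the first index for which $F_m$ does not vanish at $-t$. Then $t=z_m$ and $F_{m-1}(-z_m)=0$. By \eqref{FREE}, (M2) and \eqref{COUNT}, $\varphi_m(t)\geq m-1$. By \eqref{STEP}, $\varphi_n(t)\geq n-1$. So every downward jump of the integer-valued function $\varphi_n$ ends at a level of at least $n-1$. Hence $\varphi_n\geq0$ and $\min\{\varphi_n,n-1\}$ is non-decreasing. Since $\varphi_n(t)=O(t)$, Theorem \ref{CRIT} shows that $F_n$ is $n$-positive. Proposition \ref{DET} now gives $ii)\Rightarrow i)$.

By Lemma \ref{FLAG}, it remains to construct weights satisfying \eqref{WEIGHTS}. We apply Lemma \ref{INV} on $\Sigma=(-\min_ia_i,\infty)\supset[1,\infty)$, and may take $c=1$ after a dilation. If $|J|<r$, then the $F_j$ decay exponentially on vertical lines. If $|J|=r$, then $F_j=O(|s|^{-\theta-j})$ and $F_j'=O(|s|^{-\theta-j-1})$ with $\theta=\sum_j(b_j-a_j)$, so we need $\theta>-1$. For large $t$, the function $\varphi_1\geq0$ is $1$-periodic with mean $\theta+1$. Thus $\theta\geq-1$. If $\theta=-1$, then $\varphi_1$ vanishes for large $t$, so the $a_i$ and the $b_j$ can be paired with integer differences. Then (M1) gives $\theta\geq0$, a contradiction.
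\end{proof}

\subsubsection{Additive setting}

Consider a chain, and write $B(s)=\prod_{b\in\mathcal B}(s+b)^{m_b}$ with distinct $b$ and $m_b\geq1$. Put $m_\infty=r-\deg B$ and $\nu_b(n)=\#\{1\leq k\leq n:\ell_k=s+b\}$, so that $\nu_b(rk)=m_bk$. A partial fraction decomposition of $F_0'/F_0=-A_0/B$ gives
\begin{equation}\label{FORM}
F_n(s)=C_n\,e^{Q_\infty(s)}\prod_{b\in\mathcal B}|s+b|^{-\alpha_b-\nu_b(n)}\,e^{Q_b(1/(s+b))}.
\end{equation}
Here $\alpha_b\in\R$, and $Q_\infty\in\Pi_{m_\infty+1}$ and $Q_b\in\Pi_{m_b-1}$ have no constant term. Conversely, every sequence \eqref{FORM} is a chain after normalization.

Condition \eqref{ND} for $m=n+r$ says that $F_n'/F_n$ has a pole of exact order $m_b$ at $-b$ when $\ell_n=s+b$. When $\ell_n=1$, it says that $F_n'/F_n$ grows exactly like $s^{m_\infty}$. So \eqref{ND} holds for all $m>r$ if and only if
\begin{equation}\label{NDA}
\begin{gathered}
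\alpha_b\notin\Z_{\leq-1}\ \text{ if }m_b=1,\qquad\deg Q_b=m_b-1\ \text{ if }m_b\geq2,\\
\deg Q_\infty=m_\infty+1\ \text{ if }m_\infty\geq1.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{MAIN_A}: $i)\Rightarrow ii)$]
Since the $v_n$ are integrable, their Laplace transforms converge on an open interval $\Sigma$ with endpoint $0$ and are bounded near $0$. By Lemma \ref{FLAG} and Proposition \ref{DET}, after shrinking $\Sigma$ we have a chain \eqref{FORM} that satisfies \eqref{NDA}, and $F_n=\LT\om_n$ is $n$-positive on $\Sigma$ for all $n\geq1$.

Call $b\in\mathcal B$ \emph{polar} if $m_b=1$ and $\alpha_b\in\Z$. In that case $\alpha_b\geq0$, and $F_n$ has a pole at $-b$ for $n\geq r$. If $b$ is not polar, then for every integer $j$,
\begin{equation}\label{DICH}
|s+b|^j|F_n(s)|\text{ tends to $0$ or to $\infty$ as $s\to-b$ from a given side.}
\end{equation}
Now $F_n$ is bounded near $0$ and, by (P3), does not tend to $0$ there. Hence $0\notin\mathcal B$. By Lemma \ref{RED}, $F_n$ is $n$-positive around $0$. Put $c_j=1/b$ if $\ell_j=s+b$, and $c_j=0$ if $\ell_j=1$. Below, $n=rk$ with $k$ large.

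\emph{Case 1: all $b\in\mathcal B$ are polar.} If $m_\infty=0$, we have (A1) with $\gamma=0$. If $m_\infty\geq1$, then $F_n$ has $(r-m_\infty)k+O(1)<n$ poles. Removing them with Lemma \ref{RED} and using (P3), we find that $e^{Q_\infty}$ is the Laplace transform of a positive measure. By Marcinkiewicz's theorem \cite{Mar}, the exponential of a polynomial of degree larger than $2$ is never a characteristic function. With \eqref{NDA}, this gives $m_\infty=1$ and $\deg Q_\infty=2$. The leading coefficient is positive by convexity, and we have (A1).

\emph{Case 2: some $b\in\mathcal B$ is not polar.} After the reflection $x\mapsto-x$, we may assume that there is a positive one. Let $b$ be the smallest of these, let $E=\mathcal B\cap(0,b)$, and put
$$G_n=F_n\prod_{b'\in E}(s+b')^{\alpha_{b'}+k},\qquad N=n-\sum_{b'\in E}(\alpha_{b'}+k)=(r-|E|)k+O(1).$$
Since $|E|<r$, we have $N\to\infty$. By Lemma \ref{RED}, the continuation of $G_n$ is $N$-positive on $(-b,0)$.

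We claim that $(s+b)^jG_n$ is $(N-j)$-positive for $0\leq j\leq N-1$. Indeed, if this holds for some $j$, then the function does not tend to $0$ as $s\downarrow-b$, by (P3). By \eqref{DICH}, its modulus tends to $\infty$. If $j<N-1$, Lemma \ref{RED} then gives the claim for $j+1$. The case $j=0$ also shows that $Q_b$ has a positive leading coefficient if $m_b\geq2$.

In particular, $\log|(s+b)^{N-1}G_n|$ is convex on $(-b,0)$. Divide its second derivative by $k$, and let $k\to\infty$ with $s$ fixed. We obtain
$$-\frac{r-|E|-m_b}{(s+b)^2}+\sum_{b'\in\mathcal B\setminus(E\cup\{b\})}\frac{m_{b'}}{(s+b')^2}\geq0,\qquad-b<s<0.$$
Letting $s\downarrow-b$ gives $r=|E|+m_b$. This means that $\mathcal B=E\cup\{b\}$ and $m_\infty=0$.

Put $\alpha=\sum_{b'\in\mathcal B}\alpha_{b'}$. Then $|F_1(iy)|$ is of exact order $|y|^{-\alpha-1}$ as $|y|\to\infty$, so $\alpha>-1$ by the Riemann--Lebesgue lemma. Moreover,
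$$G_n(s)=Ce^{\delta s}(s+b)^{-N-\alpha}e^{Q_b(1/(s+b))},$$
and this function is $N$-positive on $(-b,\infty)$ by Lemma \ref{RED}. As this holds for infinitely many $N$, Proposition \ref{ESS} gives $\deg Q_b\leq1$. By \eqref{NDA}, $m_b\leq2$. We have (A2) if $m_b=1$. We have (A3) if $m_b=2$, where $\alpha_b$ is split arbitrarily between the two indices with $c_j=c_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN_A}: $ii)\Rightarrow i)$ and existence of the weights]
Let $F_n$ be the right side of \eqref{FA}. In case (A1), it is $n$-positive by (P1) and (P2).

In cases (A2) and (A3), we may assume that all $c_j>0$. Put $b=\max_j1/c_j$. The function $\prod_j(1+c_js)^{-a_j-n_j}$ satisfies \eqref{PHI} with
$$\varphi=\sum_{j=1}^r(a_j+n_j)1_{[1/c_j,\infty)}.$$
This $\varphi$ is non-decreasing and integer-valued on $(-\infty,b)$, and it equals $n+\sum_ja_j>n-1$ on $[b,\infty)$. So Theorem \ref{CRIT} applies, which settles (A2). In case (A3), we approximate $G(s)=e^{\kappa b/(s+b)}$ as in \eqref{EXP}. Each approximation adds to $\varphi$ a non-negative function supported in $[b,\infty)$. Theorem \ref{CRIT} still applies, and (P1) lets us pass to the limit. Proposition \ref{DET} now gives $i)$ in all three cases.

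Finally, in each case the $F_n$ are of the form \eqref{FORM} and satisfy \eqref{NDA}. After a translation, $\delta=0$. Lemma \ref{INV} on an interval around $0$ then provides the weights \eqref{WEIGHTS}. The required decay comes from the Gaussian factor if some $c_j=0$, and from $\sum_ja_j>-1$ otherwise. By Lemma \ref{FLAG}, these weights satisfy $ii)$.
\end{proof}

\end{document}
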